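\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\opt}{\Delta^*}
\newcommand{\tree}{\mathsf{T}}

\begin{document}
\title{A Simple Near-linear Time Algorithm for\\ Approximate Minimum Degree Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected graph with $n$ vertices and $m$ edges, and let $\opt$ be the smallest maximum degree of a spanning tree of $G$. Duan, He and Zhang proved that, for $\epsilon\in(0,\frac16)$, a spanning tree of degree at most $(1+\epsilon)\opt+\frac{576}{\epsilon^2}\log n$ can be found deterministically in $O(\frac{1}{\epsilon^7}m\log^7 n)$ time. We give a short, self-contained proof of this theorem, with slightly better bounds. The algorithm scans the edge list repeatedly and exchanges one edge at a time. It needs no augmenting sequences, no linear programming, and no data structures beyond arrays. The analysis consists of one potential function and one counting argument.
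\end{abstract}

\section{Introduction}
In the minimum degree spanning tree problem, the input is a connected undirected graph $G=(V,E)$ with $n$ vertices and $m$ edges. The \emph{degree} of a spanning tree is its largest vertex degree, and the goal is a spanning tree of the least possible degree $\opt$. The problem is NP-hard, because $\opt\le 2$ exactly when $G$ has a Hamiltonian path. F\"urer and Raghavachari \cite{FR92,FR94} reach degree $\opt+1$ in $\tilde O(mn)$ time.\footnote{Factors polynomial in $\log n$ are omitted in $\tilde O(\cdot)$.} The first near-linear time algorithm is due to Duan, He and Zhang \cite{DHZ}: for $\epsilon\in(0,\frac16)$, it reaches degree $(1+\epsilon)\opt+\frac{576}{\epsilon^2}\log n$ in $O(\frac1{\epsilon^7}m\log^7 n)$ time.

\subsection{Our results}
We give an elementary proof of the following statement, which contains the main theorem of \cite{DHZ}.

\begin{theorem}\label{main}
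For every $\epsilon\in(0,\frac16)$, a deterministic algorithm finds, in $O(\frac1{\epsilon^6}m\log^4 n)$ time, a spanning tree of degree at most
$\max\left\{(1+\epsilon)\opt,\ \frac{400}{\epsilon^2}\log n\right\}$.
\end{theorem}

Think of a vertex of tree degree $d$ as having weight $d^p$, where $p=\Theta(\frac1\epsilon\log n)$. Each round of the algorithm chooses the threshold $k$ that maximizes $k^p|S_k|$, where $S_k$ is the set of vertices of tree degree at least $k$. At least $(k-2)|S_k|$ disjoint subtrees, called \emph{branches}, hang from $S_k$ by a single edge each. In one scan of $E$, we detach a branch from its vertex $x\in S_k$ and reattach it by an edge $(u,v)$ whenever $x$ clearly outweighs $u$ and $v$ together. Many such moves give a large drop in a potential.

If there are few moves, we look at the edge $(u,v)$ by which an optimal tree leaves each branch. The choice of $k$ makes vertices of noticeable weight much rarer than branches. Since the branches are disjoint, the inner endpoint $u$ is almost always of negligible weight. This is why no constant factor is lost, even though a move raises two degrees in order to lower one. So for most branches the move was refused because the outer endpoint $v$ has weight nearly $k^p$ or more. Only $(1+O(\epsilon))|S_k|$ vertices are that heavy, and hence $\opt\ge(1-O(\epsilon))k$.

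\subsection{Related work}
We know of three earlier routes to a guarantee of this kind in near-linear time. The proof in \cite{DHZ} uses augmenting sequences, found by a blocking-flow search in a layered graph with link-cut trees and union-find, and it treats large and small degrees in separate phases. Chekuri, Quanrud and Torres \cite{CQT} give a randomized algorithm for a more general problem. It solves a linear program by multiplicative weights and dynamic minimum spanning trees, and then applies a fast version of swap rounding. Bhattacharya, Farokhnejad, Saranurak and Wang \cite{BFSW}, following \cite{BFW}, reach degree $\lceil(1+\epsilon)\opt\rceil+1$ deterministically in $\tilde O(m/\epsilon^2)$ time. They use augmenting chains, a relaxation called pseudo-chains, and the recursive degree reduction of \cite{FR92}. Their guarantee is stronger than ours for small $\opt$, and we do not recover it. Our proof uses none of these tools.

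Several of our ingredients have earlier sources. Local search by single edge exchanges, analyzed with a potential on the degrees, goes back to the $O(\opt+\log n)$ algorithm of \cite{FR92}. Reattaching many leaf branches in one round is the method of the distributed $O(\opt+\log n)$ algorithm of Dinitz, Halld\'orsson and Newport \cite{DHN}, and such subtrees also appear as the molecules of \cite{BFW}. From \cite{DHZ} we take two ideas: choosing the threshold by maximizing a weighted vertex count, and reading a lower bound on $\opt$ from a round that makes little progress. Potentials built from $p$-th powers are standard in load balancing \cite{AAG}. What we add is the weighted exchange test and its analysis in Lemma~\ref{guarantee}, which shows that a greedy scan is already enough for ratio $1+\epsilon$.

\section{Preliminary}
We assume $n\ge2$, write $\log$ for the binary logarithm, and measure time on a RAM with $\Theta(\log n)$-bit words. The algorithm keeps a spanning tree $\tree$. We write $\deg(u)$ for the current degree of $u$ in $\tree$, and put $\Delta=\max_u\deg(u)$ and $S_k=\{u\mid\deg(u)\ge k\}$. Fix $\epsilon\in(0,\frac16)$ and set
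\[
\delta=\frac{1}{\lceil 12/\epsilon\rceil},\qquad p=\frac{\lceil\log n\rceil}{\delta}.
\]
Then $\frac{\epsilon}{13}\le\delta\le\frac{\epsilon}{12}$, the integer $p$ is at least $1/\delta$, and $n^{1/p}\le2^\delta\le1+\delta$. The potential of $\tree$ is
\[
\phi=\sum_{u\in V}\ \sum_{j=0}^{\deg(u)-1}j^p .
\]
Thus a vertex of degree $d$ adds $d^p$ to $\phi$ when it gains an edge, and subtracts $(d-1)^p$ when it loses one.

\subsection{Critical degree and branches}

\begin{defn}
An integer $k\ge1$ is \emph{critical} for $\tree$ if it maximizes $k^p|S_k|$.
\end{defn}

\begin{lemma}\label{critical}
Let $k$ be critical and $s=|S_k|$. Then:
\begin{enumerate}[(i)]
\item $k\le\Delta\le(1+\delta)k$;
\item $\phi\le\Delta\cdot k^p s$;
\item for every $\lambda>0$, at most $s/\lambda$ vertices $u$ satisfy $(\deg(u)/k)^p\ge\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $0<\Delta^p\le\Delta^p|S_\Delta|\le k^ps\le k^pn$. So $s>0$, which gives $k\le\Delta$, and $\Delta\le n^{1/p}k\le(1+\delta)k$.

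(ii) We have $\phi=\sum_{j=1}^{\Delta-1}j^p|S_{j+1}|$, and each term is at most $j^p|S_j|\le k^ps$.

(iii) If such vertices exist, let $j$ be their least degree. They form the set $S_j$, and $\lambda k^p|S_j|\le j^p|S_j|\le k^ps$.
\end{proof}

\begin{defn}
Let $1\le k\le\Delta$. A \emph{branch} is the vertex set of a component of $\tree\setminus S_k$ that is joined to $S_k$ by exactly one tree edge. This edge is the \emph{stem} of the branch, and its endpoint in $S_k$ is the \emph{anchor}.
\end{defn}

\begin{lemma}\label{branches}
There are at least $(k-2)|S_k|$ branches.
\end{lemma}
\begin{proof}
Contract each component of $\tree\setminus S_k$ to a single node. The result is a tree, so the sum of $(\text{degree}-2)$ over its nodes is negative. Each vertex of $S_k$ contributes at least $k-2$, each branch contributes $-1$, and every other node contributes at least $0$.
\end{proof}

\section{A $\max\{(1+\epsilon)\opt,\,O(\frac1{\epsilon^2}\log n)\}$ Approximation}
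We first describe a single scan of the edges, \textsf{Sweep}, and then the loop that repeats it. After bounding the running time and the degree of the output, we prove Theorem~\ref{main}.

\subsection{Degree reduction via branch moves}
\textsf{Sweep} is shown in Algorithm~\ref{sweep}. The branches, stems and anchors are computed at the start and are not updated during the scan. The test uses current degrees. We call each edge exchange a \emph{move}.

\begin{algorithm}[ht]
\caption{\textsf{Sweep}$(k)$}\label{sweep}
compute the branches of $\tree$ for the threshold $k$, all initially unlocked\;
\ForEach{ordered pair $(u,v)$ of vertices adjacent in $G$}{
  \If{$u$ lies in an unlocked branch $C$ and $v\notin C$}{
    $x\leftarrow$ the anchor of $C$\;
    \If{$(\deg(x)-1)^p\ \ge\ \deg(u)^p+\deg(v)^p+\delta k^p$}{
      delete the stem of $C$ from $\tree$ and insert $(u,v)$\;
      lock $C$, and lock the branch containing $v$ if there is one\;
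    }
  }
}
\Return the number of moves made\;
\end{algorithm}

\begin{lemma}[tree modification]\label{move}
Throughout \textsf{Sweep}$(k)$, $\tree$ is a spanning tree, and every vertex of an unlocked branch has the same tree edges as at the start. Each move lowers $\phi$ by at least $\delta k^p$ and does not increase $\Delta$.
\end{lemma}
\begin{proof}
A move changes tree edges only at $x$, at $v$, and at vertices of $C$. The anchor $x$ lies in no branch, and the move locks $C$ and any branch containing $v$. So unlocked branches are unaffected. In particular, an unlocked branch $C$ is still a subtree whose stem is the only tree edge leaving it. Deleting the stem splits $\tree$ into $C$ and $V\setminus C$, and $(u,v)$ joins these two parts.

In terms of the degrees just before the move, the deletion lowers $\phi$ by at least $(\deg(x)-1)^p$, and the insertion raises it by at most $\deg(u)^p+\deg(v)^p$. By the test, the net decrease is at least $\delta k^p$. The test also forces $\deg(u),\deg(v)<\deg(x)$, so $\Delta$ does not increase.
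\end{proof}

\subsection{The main loop}
Algorithm~\ref{loop} sweeps at a critical degree until that degree is small or a sweep makes few moves. The real number $g$ is chosen so that changing a degree by $g$, within the range $[0,k]$, changes its $p$-th power by at most $\delta k^p$.

\begin{algorithm}[ht]
\caption{\textsf{SimpleMDST}}\label{loop}
$\tree\leftarrow$ any spanning tree of $G$\;
\While{true}{
  $k\leftarrow$ a critical degree for $\tree$, \ $s\leftarrow|S_k|$, \ $g\leftarrow\delta k/p$\;
  \lIf{$g<1$}{\Return $\tree$}
  $\mu\leftarrow$ \textsf{Sweep}$(k)$\;
  \lIf{$\mu<\delta gs/10$}{\Return $\tree$}
}
\end{algorithm}

\subsection*{Running time}

\begin{lemma}\label{time}
\textsf{SimpleMDST} stops after $O(\frac1{\epsilon^5}\log^3n)$ rounds and takes $O(\frac1{\epsilon^6}m\log^4n)$ time.
\end{lemma}
\begin{proof}
At the start of a round, $\phi\le2k^{p+1}s$ by Lemma~\ref{critical}(i) and (ii). If the round does not return, then by Lemma~\ref{move} it lowers $\phi$ by at least
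\[
\frac{\delta gs}{10}\cdot\delta k^p=\frac{\delta^3}{10p}\,k^{p+1}s\ \ge\ \frac{\delta^3}{20p}\,\phi .
\]
Initially $\phi\le2n^{p+1}$. Whenever a sweep starts we have $\Delta\ge k\ge p/\delta\ge2$, and so $\phi\ge1$. The number of rounds is therefore $O(\frac{p}{\delta^3}\cdot p\log n)=O(\frac1{\epsilon^5}\log^3n)$.

Store $\tree$ as one bit per edge of $G$ together with an array of degrees. A round computes all the sizes $|S_j|$ by counting, finds the branches by a graph search, and handles each of the $2m$ ordered pairs with $O(1)$ operations. This is $O(m)$ operations in all.

It remains to account for the size of the numbers. We may assume $1/\delta\le n$, since otherwise $g<1$ for every $k\le n$ and the initial tree can be returned at once. The integers $j^p$ for $0\le j\le n$ occupy $O(p)$ words each, and we tabulate them once in $O(np^2)$ time. After that they are only added, compared, or multiplied by an integer $|S_j|$ or $1/\delta$ of size at most $n$. Each such operation takes $O(p)$ time in exact arithmetic. So a round takes $O(mp)=O(\frac1\epsilon m\log n)$ time.
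\end{proof}

\subsection*{Approximation guarantee}

\begin{lemma}\label{guarantee}
Let $\tree$ have degree $\Delta$ and critical degree $k$, and put $s=|S_k|$ and $g=\delta k/p$. If $g\ge1$ and \textsf{Sweep}$(k)$ makes $\mu<\delta gs/10$ moves, then $\opt\ge(1-9\delta)\Delta$.
\end{lemma}
\begin{proof}
In this proof $\Delta$, $S_k$ and the branches refer to the tree before the sweep, and $d(u)$ is the degree of $u$ in that tree. Let $f(t)=(t/k)^p$. On $[0,k]$ this function is increasing and has slope at most $p/k=\delta/g$, so
\begin{equation}\label{slope}
f(t+g)\le f(t)+\delta\qquad\text{for }0\le t\le k-g.
\end{equation}
Since $f(k)=1$ and $2g\le k$, this gives $f(k-2g)\ge1-2\delta$.

Call a vertex \emph{busy} if it is an endpoint in at least $g$ of the $2\mu$ edge insertions and deletions of the sweep. At most $4\mu/g$ vertices are busy. The degree of any other vertex stays within $g$ of its initial value.

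Take a spanning tree of degree $\opt$ and root it at a vertex of $S_k$. For each branch $C$, let $u_C$ be a vertex of $C$ closest to the root in this optimal tree, and let $v_C$ be its parent there. Then $(u_C,v_C)\in E$ and $v_C\notin C$. Let $x_C$ be the anchor of $C$. The vertices $u_C$ are distinct because the branches are disjoint. Hence a given vertex is $v_C$ for at most $\opt\le\Delta$ branches. It is $x_C$ for at most $\Delta$ branches.

Consider four kinds of branch $C$.
\begin{enumerate}[(1)]
\item $C$ is locked during the sweep. There are at most $2\mu\le2\mu\Delta/g$ of these, as $g\le k\le\Delta$.
\item $x_C$ or $v_C$ is busy. There are at most $2\Delta\cdot4\mu/g$ of these.
\item $f(d(u_C))\ge\delta$. By Lemma~\ref{critical}(iii), there are at most $s/\delta$ of these.
\item $f(d(v_C))\ge1-5\delta$. By Lemma~\ref{critical}(iii), there are at most $\opt s/(1-5\delta)$ of these.
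\end{enumerate}

We claim that every branch is of at least one kind. Suppose that $C$ is of none, and write $u,v,x$ for $u_C,v_C,x_C$. Since $f(d(v))<1-5\delta<f(k-2g)$, we have $d(v)<k-2g$, so \eqref{slope} applies to $t=d(v)$. When the pair $(u,v)$ is scanned, $C$ is unlocked, and
\begin{align*}
f(\deg(x)-1)&\ge f(k-2g)\ge1-2\delta &&\text{as $d(x)\ge k$, $x$ is not busy, and $g\ge1$,}\\
f(\deg(u))&=f(d(u))<\delta &&\text{by Lemma~\ref{move},}\\
f(\deg(v))&\le f(d(v)+g)<1-4\delta &&\text{by \eqref{slope}, as $v$ is not busy.}
\end{align*}
Thus $f(\deg(x)-1)>f(\deg(u))+f(\deg(v))+\delta$. Multiplying by $k^p$ shows that the test succeeds. So $C$ is moved and locked, a contradiction.

Adding the four bounds and using Lemma~\ref{branches}, we obtain
\[
(k-2)s\ \le\ \frac{10\mu\Delta}{g}+\frac s\delta+\frac{\opt s}{1-5\delta}
\ \le\ \Bigl(\delta\Delta+\frac1\delta+\frac{\opt}{1-5\delta}\Bigr)s .
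\]
By Lemma~\ref{critical}(i), $k\ge(1-\delta)\Delta$. Also $\Delta\ge k\ge p/\delta\ge1/\delta^2$, so $2+1/\delta\le2/\delta\le2\delta\Delta$. Therefore
\[
\opt\ \ge\ (1-5\delta)\Bigl(k-2-\frac1\delta-\delta\Delta\Bigr)\ \ge\ (1-5\delta)(1-4\delta)\Delta\ \ge\ (1-9\delta)\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Run \textsf{SimpleMDST}. Lemma~\ref{time} gives the running time. Let $\Delta$ be the degree of the tree at the start of the last round. By Lemma~\ref{move}, the output is a spanning tree of degree at most $\Delta$. The round ends in one of two ways.
\begin{itemize}
\item If $g<1$, then $k<p/\delta$, and Lemma~\ref{critical}(i) gives
\[
\Delta<(1+\delta)\frac{\lceil\log n\rceil}{\delta^2}\le(1+\delta)\,\frac{2\cdot13^2}{\epsilon^2}\log n\le\frac{400}{\epsilon^2}\log n .
\]
\item If $g\ge1$ and $\mu<\delta gs/10$, then Lemma~\ref{guarantee} gives $\opt\ge(1-\frac34\epsilon)\Delta$. Since $(1+\epsilon)(1-\frac34\epsilon)\ge1$ for $0<\epsilon\le\frac13$, we get $\Delta\le(1+\epsilon)\opt$.\qedhere
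\end{itemize}
\end{proof}

\end{document}
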